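\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lam}{\lambda}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Rank saturation for Laughlin states]{Rogers-Ramanujan exact sequences on
curves and rank saturation for Laughlin states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
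We prove the rank saturation conjecture for Laughlin states on every compact
Riemann surface: for the mixture of the $N$-particle Laughlin states, the range of
the $r$-particle reduced density matrix is the whole space of $r$-particle zero
modes whenever $r\leq N/2$. The complex structure, the magnetic line bundle and the
number of quasiholes are arbitrary. The proof carries K.~Kawasetsu's exact sequences
among free representations over to curves.

In genus zero the statement amounts to a recent theorem of C.~Raicu et al.\ on
powers of binary forms, of which we include a different proof. In genus one it
establishes the counting rule that is used to identify fractional Chern insulators.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $m\geq2$ and $g\geq0$, and define numbers $D(n,h)$ by
\begin{equation}\label{series}
\sum_{n=0}^\infty D(n,h)w^n=\frac{(1+(m-1)w)^g}{(1-w)^{h+1}}\qquad(h\geq-1).
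\end{equation}
They obey the recursion
\begin{equation}\label{rec}
D(n,h)=D(n,h-1)+D(n-1,h)\qquad(n\geq1,\ h\geq0).
\end{equation}
For $g=0$, this is the value at $q=1$ of a finite {\em Rogers-Ramanujan (RR)
recursion}. K.~Kawasetsu \cite{K} lifted that recursion to short exact sequences among
free representations over a quotient of the free vertex algebra $F(m)$, extending
an idea of S.~Capparelli, J.~Lepowsky and A.~Milas \cite{CLM}.

In this paper, we lift \eqref{rec} for every $g$ and apply the lift to a problem
from the theory of the fractional quantum Hall effect, which we now describe.

Let $C$ be a compact Riemann surface of genus $g$ and $L$ a holomorphic line bundle
on it. Let $\cH_n(L)$ be the space of holomorphic sections of $L^{\boxtimes n}$ on
$C^n$ which vanish to order at least $m$ on all diagonals and are symmetric for even
$m$, antisymmetric for odd $m$. Its elements are the $n$-particle {\em zero modes}.
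Write
$$
\deg L=m(N+g-1)+h,\qquad h\geq0.
$$
The elements of $\cH_N(L)$ are the {\em Laughlin states} of filling $1/m$ with $h$
quasiholes.

Divide the particles into two groups of sizes $r$ and $s=N-r$. Take the uniform
mixture of the Laughlin states and trace out the second group. The range of the
resulting density matrix is
$$
\cR_{r,s}(L)=\mathrm{span}\{\Psi(\,\cdot\,,y)\,|\,\Psi\in\cH_N(L),\ y\in C^s\}
\subset\cH_r(L),
$$
and its dimension is the number of levels of the {\em particle entanglement
spectrum}. The upper bound given by this inclusion goes back to \cite{HZS,ZHSR}.
A.~Sterdyniak, N.~Regnault and B.~A.~Bernevig \cite{SRB} found numerically, on the
sphere and on the torus, that the bound is attained for $r\leq N/2$. This is the
{\em rank saturation conjecture} (see \cite{MEA}). Our main result
(Theorem~\ref{thmmain}) is that
\begin{equation}\label{mainintro}
\cR_{r,s}(L)=\cH_r(L),\qquad \dim\cR_{r,s}(L)=D(r,ms+h)\qquad(r\leq s)
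\end{equation}
for every $C$, every $L$ and every $h\geq0$.

The tool is the exact sequence
\begin{equation}\label{rrintro}
0\ra\cH_n(L(-Q))\ra\cH_n(L)\ra\cH_{n-1}(L(-mQ))\ra0
\end{equation}
attached to a point $Q\in C$. On the sphere it is dual to the sequence in \cite{K}.
Iterating it produces a flag in $\cH_N(L)$. When particles are brought together at
$Q$, the pairing between the two groups becomes triangular with respect to this flag,
and its diagonal blocks are pairings on the plane. Their ranks add up to the solution
of \eqref{rec}.

\subsection{Applications to the torus}
For $g=1$ and $N_\phi=\deg L$, the rank in \eqref{mainintro} is
\begin{equation}\label{torus}
\frac{N_\phi}{N_\phi-(m-1)r}\binom{N_\phi-(m-1)r}{r},
\end{equation}
the number of ways to put $r$ particles on a cycle of $N_\phi$ sites at mutual
distances at least $m$. Since \cite{RB}, fractional Chern insulators have been
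identified by comparing their spectra with this count. We show that the count is
exact for the Laughlin states, for every modulus and in every momentum sector
(Corollary~\ref{cortorus}).

\subsection{Applications to spatial cuts and parent Hamiltonians}
The same ranks occur when the surface, instead of the set of particles, is cut in
two. Moreover, a non-negative $r$-body interaction with $r\leq N/2$ which annihilates
the Laughlin states must annihilate all $r$-particle zero modes
(Corollary~\ref{corother}).

\subsection{Features}
The case $g=h=0$ of \eqref{mainintro} is not new. B.~Majidzadeh Garjani, B.~Estienne
and E.~Ardonne \cite{MEA} reduced it to a degree bound for symmetric polynomials
vanishing on clusters. In the language of invariant theory, it says that a
Foulkes-Howe map for powers of binary forms has maximal rank. This was proved for
powers of quadratic forms by A.~Abdesselam and J.~Chipalkatti \cite{AC} and in general
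by C.~Raicu, S.~Sam, J.~Weyman and F.~Yang \cite{RSWY}. To keep the paper
self-contained, we give another proof, by evaluating a determinant with Jack
polynomials. The dimension of the spaces of Laughlin states was computed by
S.~Klevtsov and D.~Zvonkine \cite{KZ}.

What is new, to our knowledge, is \eqref{mainintro} for $g\geq1$, including the torus
case of the conjecture. The surface is never degenerated, so no genericity assumption
is needed. The bound $N/2$ is optimal up to an additive constant
(Remark~\ref{remsharp}). We make no claim about non-abelian states, or about a single
pure state when $\dim\cH_N(L)>1$.

\subsection{Organization}
Section~\ref{secfree} recalls the exact sequences of \cite{K} and
Section~\ref{seclaughlin} sets up the Laughlin states. The sequence \eqref{rrintro}
and the flag are constructed in Section~\ref{secrr}. Section~\ref{secplanar} treats
the pairing on the plane. The main theorem and its applications are in
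Section~\ref{secmain}. Two cohomological computations are deferred to the appendix.

\subsection*{Notations.}
We set $\Delta(w_1,\ldots,w_n)=\prod_{a<b}(w_a-w_b)$ and $\cH_0(L)=\CC$. For $k\geq0$,
sections of $L(-kQ)$ are regarded as sections of $L$. To evaluate a section at a point,
we choose a basis of the fiber there. The arm and leg lengths of a cell of a partition
are denoted by $a$ and $l$.

\section{Free representations}\label{secfree}

In this section, we explain where \eqref{rrintro} comes from. The later proofs do not
depend on it.

The free vertex algebra $F(m)$ has one generator $b$, subject only to the requirement
that $Y(b,z)Y(b,w)$ be $(-1)^m$-symmetric and divisible by $(z-w)^m$. Its
finite-dimensional quotient $F(k,m)$ is obtained by killing the modes $b(-i)$ with
$i\geq k$. The free representation $\mathrm M_k(j)$ is generated by a vector $v_j$
with $b(-i)v_j=0$ for $i\leq j$. For $k\geq j+2$, there is an exact sequence
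\cite[Section 5]{K}
\begin{equation}\label{kseq}
0\ra\mathrm M_k(j+m)\ra\mathrm M_k(j)\ra\mathrm M_k(j+1)\ra0,
\qquad v_{j+m}\mapsto b(-j-1)v_j,\quad v_j\mapsto v_{j+1}.
\end{equation}
To a linear form $\varphi$ on the charge $n$ part of $\mathrm M_k(j)$, attach the
polynomial $\varphi(Y(b,z_1)\cdots Y(b,z_n)v_j)$. It has degree at most $k-2$ in each
variable and is divisible by $\Delta(z)^m\prod_iz_i^j$. By the monomial bases of
\cite{K}, this identifies the dual of the charge $n$ part with $\cH_n(L)$, where
$C=\mathbb P^1$, $Q=0$ and $L=\cO(k-2)(-jQ)$. The transpose of \eqref{kseq} is then
\eqref{rrintro}. The latter makes sense on any curve, although the mode algebra and
its monomial bases are no longer available.

\section{Laughlin states}\label{seclaughlin}

In this section, we describe zero modes as sections on symmetric products and recall
the meaning of $\cR_{r,s}(L)$.

\subsection{Symmetric products}
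The {\em excess} of $L$ for $n$ particles is
$$
h_n(L)=\deg L-m(n+g-1).
$$
Let $C_n$ be the $n$-th symmetric product of $C$. Write $L^{(n)}$ for the descent of
$L^{\boxtimes n}$ to $C_n$, and $\delta$ for the usual half of the diagonal class,
whose pullback to $C^n$ is the sum of the diagonals. With
$\cL_n(L)=L^{(n)}(-m\delta)$, we have $\cH_n(L)=H^0(C_n,\cL_n(L))$.

\begin{proposition}\label{propvan}
If $n\geq1$ and $h_n(L)\geq-1$, then $H^i(C_n,\cL_n(L))=0$ for all $i>0$, and
$\dim\cH_n(L)=D(n,h_n(L))$.
\end{proposition}

The proof is in Appendix~\ref{secproofs}. The dimension formula is that of \cite{KZ}.
We will need the proposition for all $n$ and for the excess $-1$.

\subsection{Reduced density matrices}
Choose a Hermitian metric on $L$ and an area form on $C$, so that $H^0(C,L)$ is a
Hilbert space. Let $\varrho=\sum_ip_i|\Psi_i\rangle\langle\Psi_i|$, where $\{\Psi_i\}$
is a basis of $\cH_N(L)$ and all $p_i>0$. Let $\varrho_r$ be its partial trace over
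the last $s=N-r$ factors of $H^0(C,L)^{\otimes N}$. The range of $\varrho_r$ is spanned
by the contractions of the $\Psi_i$ with linear forms on $H^0(C,L)^{\otimes s}$.
Evaluations at the points of any non-empty open subset of $C^s$ span these forms.
Hence the range is $\cR_{r,s}(L)$, and in its definition we may restrict $y$ to any
such open subset.

\section{RR exact sequences on curves}\label{secrr}

In this section, we lift \eqref{rec} and construct the flag. Fix a point $Q\in C$,
a local coordinate $t$ vanishing at $Q$, and a trivialization of $L$ near $Q$. We
trivialize $L(-kQ)$ near $Q$ by $t^k$.

\subsection{The exact sequences}
If $\Psi\in\cH_n(L)$, then $\Psi(z_1,\ldots,z_{n-1},Q)$ vanishes to order at least $m$
at $Q$ in each variable. This defines a map
$$
\res:\cH_n(L)\ra\cH_{n-1}(L(-mQ)).
$$
Observe that $h_{n-1}(L(-mQ))=h_n(L)$ and $h_n(L(-Q))=h_n(L)-1$.

\begin{theorem}\label{thmrr}
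If $n\geq1$ and $h_n(L)\geq0$, then the sequence
$$
0\ra\cH_n(L(-Q))\ra\cH_n(L)\xrightarrow{\res}\cH_{n-1}(L(-mQ))\ra0
$$
is exact.
\end{theorem}

\begin{proof}
The divisor $X=Q+C_{n-1}$ in $C_n$ satisfies $\cO(X)=\cO(Q)^{(n)}$, and
$\cL_n(L)|_X\simeq\cL_{n-1}(L(-mQ))$. So there is an exact sequence of sheaves
$$
0\ra\cL_n(L(-Q))\ra\cL_n(L)\ra\cL_{n-1}(L(-mQ))\ra0.
$$
The first term has no $H^1$ by Proposition~\ref{propvan}.
\end{proof}

\subsection{Flags in the space of Laughlin states}\label{subsecflag}
Suppose that $h_N(L)=0$. For $0\leq j\leq N$, put $L_j=L(-m(N-j)Q)$, so that
$h_j(L_j)=0$. By Theorem~\ref{thmrr}, the maps
$$
\pi_j=\res^{N-j}:\cH_N(L)\ra\cH_j(L_j)
$$
are surjective. Their kernels form a flag in $\cH_N(L)$ with factors
$\cH_j(L_j(-Q))$, of dimensions $c_j=D(j,-1)$.

\begin{lemma}\label{lemflag}
For $0\leq j\leq N$ there are $\Psi_{j,1},\ldots,\Psi_{j,c_j}\in\cH_N(L)$ and
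$x^{j,1},\ldots,x^{j,c_j}\in(C\setminus Q)^j$ such that
\begin{enumerate}
\item $\pi_i\Psi_{j,\mu}=0$ for all $i<j$;
\item the matrix $\bigl((\pi_j\Psi_{j,\mu})(x^{j,\nu})\bigr)_{\mu,\nu}$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift a basis of $\cH_j(L_j(-Q))\subset\cH_j(L_j)$ along $\pi_j$. For $j\geq1$ this
subspace is the kernel of $\res$, which gives (1). The basis elements are linearly
independent as sections on $(C\setminus Q)^j$, which gives (2).
\end{proof}

The map $\pi_j$ records the leading term of a state when $N-j$ particles approach $Q$.

\begin{lemma}\label{lemlead}
Let $\Psi\in\cH_N(L)$ and $x\in(C\setminus Q)^j$. For $w\in\CC^{N-j}$ near $0$, read in
the coordinate $t$, we have $\Psi(x,w)=\Delta(w)^m\Phi(x,w)$, where $\Phi$ is
holomorphic in $w$ and $\Phi(x,0)=(\pi_j\Psi)(x)$.
\end{lemma}

\begin{proof}
The quotient $\Phi$ is holomorphic by the vanishing on the diagonals. Write
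$w=(w',w'')$, with $w''$ the last coordinate. Then
$\Delta(w',0)^m=\Delta(w')^m\prod_a(w'_a)^m$. The product $\prod_a(w'_a)^m$ is absorbed
by our trivialization of $L(-mQ)$. Thus $\res\Psi$ has the local expression
$\Delta(w')^m\Phi(x,w',0)$, and we repeat the argument.
\end{proof}

\section{The pairing on the plane}\label{secplanar}

Let $V_{r,d}$ be the space of symmetric polynomials in $x_1,\ldots,x_r$ of degree at
most $d$ in each variable. Its dimension is $\binom{d+r}r$. In this section, we prove
the following form of the theorem of \cite{RSWY}.

\begin{theorem}\label{thmplanar}
If $0\leq r\leq s$, then the polynomials $\prod_{i=1}^r\prod_{j=1}^s(x_i-y_j)^m$ with
$y\in\CC^s$ span $V_{r,ms}$.
\end{theorem}

\subsection{Jack polynomials}
Let $r\geq1$. For a partition $\lam$ with at most $r$ parts, let $m_\lam$ be the
monomial symmetric polynomial and $P_\lam$ the monic Jack polynomial with parameter
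$\theta=1/\alpha$. Set
$$
b_\lam=\prod_{\square\in\lam}\frac{a+\theta(l+1)}{a+1+\theta l},\qquad
(u)_\lam=\prod_{(i,j)\in\lam}\bigl(u+j-1-\theta(i-1)\bigr).
$$
We use four known facts.
\begin{enumerate}
\item[(J1)] $P_\lam-m_\lam$ is a combination of the $m_\mu$ with $\mu<\lam$ in the
dominance order, and
$\prod_{i,j=1}^r(1-x_iy_j)^{-\theta}=\sum_\lam b_\lam P_\lam(x)P_\lam(y)$
\cite[VI.10]{M}.
\item[(J2)] The Sekiguchi-Debiard operator depends polynomially on $\theta$ and $X$,
and acts on $P_\lam$ by $\prod_{i=1}^r(X+\lam_i+\theta(r-i))$ \cite[VI.3, VI.10]{M}.
\item[(J3)] Let $\nabla_i=\partial_i+\theta\sum_{j\neq i}(x_i-x_j)^{-1}(1-s_{ij})$ be
the Dunkl operators, and $[f,f']=(f(\nabla)f')(0)$. Then
$[P_\lam,P_\mu]=\delta_{\lam\mu}(\theta r)_\lam/b_\lam$. Equivalently, the Bessel
function of type $A_{r-1}$ is the series ${}_0F_0(x,y)$ \cite{BF}.
\item[(J4)] The form $[\ ,\ ]$ on $\CC[x_1,\ldots,x_r]$ is degenerate only if $\theta$
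is a negative non-integral rational number with denominator at most $r$ \cite{DJO}.
\end{enumerate}

\subsection{A deformation of the kernel}
Put $d=mr$. We write $\lam\subset(d^r)$ if $\lam_1\leq d$, and define
$$
K_\theta(x,y)=\sum_{\lam\subset(d^r)}
\frac{(-d)_\lam}{(\theta r)_\lam}\,b_\lam P_\lam(x)P_\lam(y)
\ \in\ V_{r,d}\otimes V_{r,d}\otimes\QQ(\theta).
$$
The individual terms may have poles at $\theta=-m$, but the sum has none.

\begin{lemma}\label{lemreg}
$K_\theta$ is regular at $\theta=-m$, and $K_{-m}=\prod_{i,j=1}^r(1-x_iy_j)^m$.
\end{lemma}

\begin{proof}
We work in a fixed degree $\ell$ in $x$. Let $G$ be the Gram matrix of $[\ ,\ ]$ in the
basis $\{m_\lam\}_{|\lam|=\ell}$. Its entries are polynomials in $\theta$. The form is
graded and $S_r$-invariant, so $G$ is invertible at $\theta=-m$ by (J4). By (J3),
$$
J_\theta:=\sum_{|\lam|=\ell}\frac{b_\lam}{(\theta r)_\lam}P_\lam(x)P_\lam(y)
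=\sum_{\mu,\nu}(G^{-1})_{\mu\nu}\,m_\mu(x)m_\nu(y).
$$
Hence $J_\theta$ is regular at $\theta=-m$.

Let $T_\theta(u)$ be the operator in degree $\ell$ which acts on $P_\lam(x)$ by
$(u)_\lam$. We claim that its matrix in the monomial basis is polynomial in $\theta$
and $u$. Indeed, $(u)_\lam$ is a polynomial in $u$ and in the power sums of the numbers
$j-1-\theta(i-1)$, $(i,j)\in\lam$, with rational coefficients depending only on $\ell$.
If $B_k$ is a polynomial with $B_k(w+1)-B_k(w)=w^k$, then the $k$-th power sum equals
$$
\sum_{i=1}^r\bigl(B_k(\lam_i-\theta(i-1))-B_k(-\theta(i-1))\bigr).
$$
This is a symmetric polynomial over $\QQ[\theta]$ in the numbers $\lam_i+\theta(r-i)$,
so the claim follows from (J2).

Since $(-d)_\lam=0$ for $\lam_1>d$, the degree $\ell$ part of $K_\theta$ is
$T_\theta(-d)J_\theta$, which is regular at $\theta=-m$. By (J1), the degree $\ell$ part
of $\prod(1-x_iy_j)^{-\theta}$ is $T_\theta(\theta r)J_\theta$. At $\theta=-m$ we have
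$\theta r=-d$, so the two agree.
\end{proof}

\subsection{The determinant}

\begin{lemma}\label{lemdet}
The tensor $K_{-m}\in V_{r,d}\otimes V_{r,d}$ is non-degenerate.
\end{lemma}

\begin{proof}
By the triangularity in (J1), the determinant of $K_\theta$ in the monomial basis is
$$
\prod_{\lam\subset(d^r)}\frac{(-d)_\lam}{(\theta r)_\lam}\,b_\lam.
$$
In view of Lemma~\ref{lemreg}, it is enough to show that this rational function has
order zero at $\theta=-m$.

A cell $(i,j)$ contributes
$$
\frac{j-1-d-\theta(i-1)}{j-1+\theta(r-i+1)}
$$
to $(-d)_\lam/(\theta r)_\lam$. The numerator and denominator take the same value at
$\theta=-m$. If this value is zero, then $i\geq2$ because $j\leq d$, and both zeros are
simple. So these ratios have order zero.

A cell contributes a simple zero to $b_\lam$ exactly when $(a,l)=(mk,k-1)$, and a
simple pole exactly when $(a,l)=(mk-1,k)$, for some $k\geq1$. Let $\kappa(a,l)$ be the
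number of cells with arm $a$ and leg $l$, summed over all $\lam\subset(d^r)$. The
boundary of $\lam$ is a word in $d$ letters $\mathsf E$ and $r$ letters $\mathsf N$.
Such a cell corresponds to a segment $\mathsf E\,w\,\mathsf N$ of this word, in which
$w$ has $a$ letters $\mathsf E$ and $l$ letters $\mathsf N$. Choosing $w$ and
collapsing the segment to a marker gives
$$
\kappa(a,l)=\frac{(a+l)!}{a!\,l!}\cdot\frac{(d+r-a-l-1)!}{(d-a-1)!\,(r-l-1)!}
\qquad(a<d,\ l<r),
$$
and $\kappa(a,l)=0$ otherwise. For $k\geq r$, both $\kappa(mk,k-1)$ and
$\kappa(mk-1,k)$ vanish. For $1\leq k<r$,
$$
\frac{\kappa(mk,k-1)}{\kappa(mk-1,k)}=\frac k{mk}\cdot\frac{d-mk}{r-k}=1.
$$
So the zeros and poles of $\prod_\lam b_\lam$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmplanar}]
The case $r=0$ is trivial. Let $r\geq1$ and let $W_s\subset V_{r,ms}$ be the span in
question. Replacing $y_j$ by $1/y_j$ in Lemma~\ref{lemdet} gives $W_r=V_{r,mr}$.

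The space $V_{r,d}$ consists of the polynomials of degree at most $d$ in the elementary
symmetric polynomials. Hence $V_{r,d}V_{r,d'}=V_{r,d+d'}$, where a product of spaces
means the span of products. Also $W_{s+1}=W_sW_1$. It follows that
$V_{r,mr}=V_{r,m(r-1)}W_1$, and then that $V_{r,m(s+1)}=V_{r,ms}W_1$ for all $s\geq r$.
Induction on $s$ finishes the proof.
\end{proof}

\section{Rank saturation}\label{secmain}

In this section, we prove \eqref{mainintro} and derive the applications. Throughout,
$N=r+s\geq1$. Note that $h_r(L)=h_N(L)+ms$.

\subsection{States without quasiholes}

\begin{proposition}\label{propzero}
If $h_N(L)=0$ and $r\leq s$, then $\cR_{r,s}(L)=\cH_r(L)$.
\end{proposition}

\begin{proof}
For $0\leq j\leq r$, put $e_j=\binom{ms+r-j}{r-j}$. The series \eqref{series} for $h=ms$
is the series for $h=-1$ divided by $(1-w)^{ms+1}$. So Proposition~\ref{propvan} gives
\begin{equation}\label{count}
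\dim\cH_r(L)=D(r,ms)=\sum_{j=0}^rc_je_j.
\end{equation}
We will exhibit this many linearly independent elements of $\cR_{r,s}(L)$.

For $u\in\CC^{r-j}$ and $v\in\CC^s$, we have
$$
\Delta(u,v)^m=\Delta(u)^m\Delta(v)^m\prod_{a,b}(u_a-v_b)^m.
$$
Since $r-j\leq s$, Theorem~\ref{thmplanar} shows that these functions of $u$ span a
space of dimension $e_j$ as $v$ varies. Choose $u^{j,\beta}\in\CC^{r-j}$ and
$v^{j,\alpha}\in\CC^s$ ($1\leq\alpha,\beta\leq e_j$) such that the matrix
$\bigl(\Delta(u^{j,\beta},v^{j,\alpha})^m\bigr)_{\alpha,\beta}$ is invertible. Choose
$\Psi_{j,\mu}$ and $x^{j,\nu}$ as in Lemma~\ref{lemflag}.

For small $\varepsilon\neq0$, consider the sections and the points
$$
\Psi_{j,\mu}(\,\cdot\,,\varepsilon v^{j,\alpha})\in\cR_{r,s}(L),\qquad
(x^{i,\nu},\varepsilon u^{i,\beta})\in C^r\qquad(0\leq i,j\leq r),
$$
where the multiples of $\varepsilon$ are read in the coordinate $t$. Evaluating the
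sections at the points gives a square matrix $A(\varepsilon)$ of size \eqref{count},
with rows $(j,\mu,\alpha)$ and columns $(i,\nu,\beta)$. By Lemma~\ref{lemlead}, its
entries are
$$
\Psi_{j,\mu}(x^{i,\nu},\varepsilon u^{i,\beta},\varepsilon v^{j,\alpha})
=\varepsilon^{m\binom{N-i}2}
\Bigl(\Delta(u^{i,\beta},v^{j,\alpha})^m\,(\pi_i\Psi_{j,\mu})(x^{i,\nu})
+O(\varepsilon)\Bigr).
$$
The power of $\varepsilon$ depends only on the column. Divide each column by it and let
$\varepsilon\ra0$. By Lemma~\ref{lemflag}(1), the blocks of the limit with $i<j$ vanish.
The block with $i=j$ is the Kronecker product of
$\bigl((\pi_j\Psi_{j,\mu})(x^{j,\nu})\bigr)$ and
$\bigl(\Delta(u^{j,\beta},v^{j,\alpha})^m\bigr)$, both of which are invertible. The limit
is therefore invertible, and so is $A(\varepsilon)$ for small $\varepsilon\neq0$. Hence
the chosen sections are linearly independent.
\end{proof}

\subsection{The main theorem}

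\begin{theorem}\label{thmmain}
Let $C$ be a compact Riemann surface of genus $g$, let $m\geq2$, and let $L$ be a line
bundle of degree $m(N+g-1)+h$ with $h\geq0$. If $0\leq r\leq N/2$, then the range of the
reduced density matrix $\varrho_r$ is $\cH_r(L)$, and
$$
\operatorname{rank}\varrho_r
=\sum_{j=0}^{\min(g,r)}\binom gj(m-1)^j\binom{m(N-r)+h+r-j}{r-j}.
$$
\end{theorem}

\begin{proof}
The displayed sum is $D(r,ms+h)=\dim\cH_r(L)$, so we have to show that
$\cR_{r,s}(L)=\cH_r(L)$. We fix $s$ and use induction on $r+h$, for all $L$ at once.
If $r=0$, the assertion says that $\cH_N(L)\neq0$, which holds as $D(N,h)\geq1$. If
$h=0$, it is Proposition~\ref{propzero}.

Let $r,h\geq1$, and consider the exact sequence of Theorem~\ref{thmrr} for $r$
particles. Since $\cH_N(L(-Q))\subset\cH_N(L)$, the induction hypothesis gives
$$
\cR_{r,s}(L)\supset\cR_{r,s}(L(-Q))=\cH_r(L(-Q))=\ker(\res).
$$
For $y\in(C\setminus Q)^s$, we have
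$\res(\Psi(\,\cdot\,,y))=\pm(\res\Psi)(\,\cdot\,,y)$. By Theorem~\ref{thmrr} for $N$
particles, $\res\Psi$ runs through all of $\cH_{N-1}(L(-mQ))$. Using the induction
hypothesis again, we obtain
$$
\res\bigl(\cR_{r,s}(L)\bigr)=\cR_{r-1,s}(L(-mQ))=\cH_{r-1}(L(-mQ)).
$$
Thus $\cR_{r,s}(L)$ contains the kernel of $\res$ and maps onto its image.
\end{proof}

\begin{remark}\label{remsharp}
\upshape
Let $h=0$. By \eqref{series}, we have $\binom{k+n}n\leq D(n,k)\leq m^g\binom{k+n}n$ for
$k\geq0$. Since $\dim\cR_{r,s}(L)\leq\dim\cH_N(L)\dim\cH_s(L)$, saturation forces
$\binom{ms+r}r\leq m^{2g}\binom{mr+s}s$. If $r=s+e$ and $s\ra\infty$, the ratio of the
two binomial coefficients tends to $\gamma^e$, where $\gamma=m^m/(m+1)^{m-1}>1$. So
saturation fails at $r=s+e$ for all large $s$ as soon as $\gamma^e>m^{2g}$.
\end{remark}

\subsection{Consequences}

\begin{corollary}\label{cortorus}
Let $g=1$, $N_\phi=\deg L\geq mN$ and $r\leq N/2$. Then the rank of $\varrho_r$ is
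\eqref{torus}. Every character of a commutative group of magnetic translations has the
same multiplicity in the range of $\varrho_r$ as in the space of $r$-particle quasihole
states.
\end{corollary}

\begin{proof}
With $k=N_\phi-mr$, the rank is
$$
\binom{k+r}r+(m-1)\binom{k+r-1}{r-1}=\frac{k+mr}{k+r}\binom{k+r}r.
$$
The second statement holds because the two spaces are equal.
\end{proof}

For instance, if $m=3$ and $h=0$, the ranks for $(N,r)=(8,3)$ and $(10,5)$ are $1088$
and $23256$.

\begin{corollary}\label{corother}
Under the assumptions of Theorem~\ref{thmmain}, the following hold.
\begin{enumerate}
\item Let $\Omega\subset C$ be a non-empty open set which is not dense. The $r$-particle
block of the reduction of $\varrho$ to $\Omega$ has rank $D(r,ms+h)$.
\item Let $U$ be a non-negative permutation-invariant operator on
$H^0(C,L)^{\otimes r}$, and let $H_U$ be its sum over all $r$-element sets of particles.
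If $H_U$ annihilates $\cH_N(L)$, then $U$ annihilates $\cH_r(L)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The range of the block is spanned by the restrictions to $\Omega^r$ of the sections
$\Psi(\,\cdot\,,y)$ with $y\in(C\setminus\Omega)^s$. The latter set has interior points,
so these sections span $\cR_{r,s}(L)$. Restriction of holomorphic sections to $\Omega^r$
is injective.

(2) We have $0=\Tr(H_U\varrho)=\binom Nr\Tr(U\varrho_r)$. Both $U$ and $\varrho_r$ are
non-negative, so $U$ vanishes on the range of $\varrho_r$.
\end{proof}

\appendix

\section{Proofs}\label{secproofs}

This appendix proves Proposition~\ref{propvan}. Put $h=h_n(L)\geq-1$.

\subsection{The vanishing}
We follow the generic vanishing method of C.~Hacon \cite{H} and of G.~Pareschi and
M.~Popa \cite{PP}. Let $J$ be the Jacobian of $C$, $\widehat J$ its dual, $\cP$ the
Poincar\'e bundle and $f:C_n\ra J$ an Abel-Jacobi map. For a line bundle $A$ on $C$, put
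$\cN(A)=A^{(n)}(-\delta)$. We use three standard facts (cf.~\cite[Chapter VII]{ACGH}).
First, by the K\"unneth formula,
\begin{equation}\label{kunneth}
H^k(C_n,\cN(A))\simeq\textstyle\bigwedge^{n-k}H^0(C,A)\otimes\mathrm{Sym}^kH^1(C,A).
\end{equation}
Second, $\cN(A)\otimes f^*\cP_\alpha\simeq\cN(A\otimes\alpha)$ under an identification
$\widehat J\simeq\mathrm{Pic}^0(C)$. Third, if $\deg A_0=n+g-1$, then $\cN(A_0)$ is the
pullback under $f$ of a theta line bundle.

Fix such an $A_0$ and put $A=L\otimes A_0^{1-m}$. Then
$$
\cL_n(L)\simeq\cN(A)\otimes f^*B,\qquad \deg A=n+g-1+h\geq n+g-2,
$$
where $B$ is the $(m-1)$-th power of a theta line bundle. It is ample because $m\geq2$.
By Mukai's inversion theorem \cite{Mu}, there is a vector bundle $E$ on $\widehat J$ with
$$
R\,\mathrm{pr}_{J*}(\cP\otimes\mathrm{pr}_{\widehat J}^*E)\simeq B[-g].
$$
Consider the bundle $\mathcal Q=(\cN(A)\boxtimes E)\otimes(f\times1)^*\cP$ on
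$C_n\times\widehat J$. Pushing forward to $C_n$ and using base change, we find
$$
H^{g+i}(C_n\times\widehat J,\mathcal Q)\simeq H^i(C_n,\cL_n(L)).
$$

Now push forward to $\widehat J$, and let $\mathcal F^k$ be the $k$-th direct image of
$\mathcal Q$. It vanishes for $k>n$. For $1\leq k\leq n$, it is supported on
$\{\alpha\,|\,H^1(C,A\otimes\alpha)\neq0\}$ by \eqref{kunneth}. By Serre duality, this
set is parametrized by effective divisors of degree $2g-2-\deg A\leq g-n$. So it is empty
or has dimension at most $g-n\leq g-k$. Consequently $H^j(\widehat J,\mathcal F^k)=0$
whenever $j+k>g$, the case $k=0$ being clear. The Leray spectral sequence gives
$H^{g+i}(\mathcal Q)=0$ for $i>0$, as required.

\subsection{The dimension}
It remains to compute $\chi(\cL_n(L))$, which we do as in \cite{KZ}. Let $\xi$ be the
class of $Q+C_{n-1}$. By \cite{M62}, the pullback of the theta class is
$\sigma_1+\cdots+\sigma_g$, where $\sigma_i^2=0$ and
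$\int\xi^{n-k}\sigma_{i_1}\cdots\sigma_{i_k}=1$ for distinct indices, and
$$
c(TC_n)=(1+\xi)^{n-2g+1}\prod_{i=1}^g(1+\xi-\sigma_i).
$$
We also have $c_1(\cL_n(L))=h\xi+m\sum_i\sigma_i$. Hence the Chern character of
$\cL_n(L)$ times the Todd class equals
$$
e^{h\xi}\Bigl(\frac\xi{1-e^{-\xi}}\Bigr)^{n-g+1}
\prod_{i=1}^g\Bigl(1+\sigma_i\Bigl(m+\frac1{e^\xi-1}-\frac1\xi\Bigr)\Bigr).
$$
To integrate, we replace each $\sigma_i$ by $\xi$ and take the coefficient of $\xi^n$.
With $w=1-e^{-\xi}$, the Riemann-Roch theorem gives
$$
\chi(\cL_n(L))
=\operatorname*{Res}_{\xi=0}
\frac{e^{h\xi}}{(1-e^{-\xi})^{n-g+1}}\Bigl(m+\frac1{e^\xi-1}\Bigr)^gd\xi
=\operatorname*{Res}_{w=0}\frac{(1+(m-1)w)^g}{(1-w)^{h+1}}\frac{dw}{w^{n+1}}
=D(n,h).
$$

\end{document}
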